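# The energy landscape of the coherent Ising machine has no flat phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent Ising machine (CIM) searches for low-energy spin configurations by descending a soft-spin landscape while a gain $a$ is raised. For Sherrington–Kirkpatrick (SK) couplings, this landscape loses convexity at $a=-2$. Current theory holds that it then remains flat, with subexponentially many critical points, until supersymmetry breaks at $a_t\approx-0.93$. We prove that this flat phase does not exist. For every $a\in(-2,2)$, the landscape has exponentially many critical points with probability tending to one. For every $a>-2$, the expected number of local minima with a gapped Hessian is also exponentially large. We trace the earlier prediction to an unphysical root of the equation for the Hessian resolvent. The transition to a rough landscape therefore coincides with the loss of convexity.

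## I. Introduction

### A. The phase diagram of the coherent Ising machine

Analog optimizers replace binary spins by continuous amplitudes and gradually deform the resulting energy landscape. To understand them, one needs to know when that landscape becomes rough.

Yamamura, Mabuchi and Ganguli [1] studied this question for the CIM with SK couplings, using replica and cavity methods. They reported three transitions: loss of convexity at $a_r=-2$, proliferation of critical points and minima at $a_t\approx-0.93$, and rigidity of the global minimum at $a_g\approx-0.45$. Between $a_r$ and $a_t$ they found a flat, supersymmetric phase. In it the critical points are subexponential in number, and typical ones have vanishing intensive index and nearly the ground-state energy. The extension to planted problems [2] retains a subexponential phase.

Here we prove that the first two transitions are the same. Section II defines the model, and Section III locates the problem with the supersymmetric solution. Sections IV and V state our two theorems, and Section VI discusses the revised phase diagram. The Supplemental Material contains the proofs.

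### B. Statistical physics context

Counting critical points in spin glasses goes back to Bray and Moore [3]. Mean counts are now well understood even without rotational symmetry [4,5]. The closest precedent for our work is due to Gershenzon *et al.* [6]. They showed that a weak on-site potential gives the spherical two-spin model a positive *annealed* complexity, and they expanded this complexity at fixed index. The mechanism behind our first theorem is the same, since the CIM nonlinearity is weak at small amplitudes.

A mean count can be dominated by rare samples, so it does not determine the typical landscape. Subag [7] controlled typical counts in pure spherical models with $p\ge3$ by a second moment calculation. The CIM raises two further difficulties. The gradients at two points have a singular joint law, and the saddles we count have no spectral gap, so they need not survive a perturbation of the couplings. We weight each critical point by its inverse Hessian determinant, and bound correlated pairs by the Gaussian length of a plane curve. We then apply small subgraph conditioning [8], with spectral statistics in place of cycle counts, as in the high-temperature SK model [9].

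## II. The CIM landscape and its Hessian

The energy of $x\in\mathbb R^N$ is

$$E(x)=\sum_i\Big(\frac{x_i^4}{4}-\frac{a x_i^2}{2}\Big)+\frac12x^TJx ,$$

where $J$ is a GOE matrix with off-diagonal variance $1/N$ and diagonal variance $2/N$. Put $g(x)=x^3-ax$ and $D=g'$. Critical points solve $Jx+g(x)=0$, and their Hessian is $H=J+\operatorname{diag}D(x_i)$. For $a<-2$, the energy is strictly convex with probability tending to one.

We write $\langle\cdot\rangle$ for an average over a single-spin density $p$, and $[\cdot]$ for the site average $N^{-1}\sum_i$. Throughout, $Z$ is a standard Gaussian variable.

If the spins have law $p$ and are independent of $J$, the limiting Hessian spectral density $\rho_p$ is at most $1/\pi$. Its resolvent at the origin, $\zeta_*$, is the unique point with $\operatorname{Im}\zeta\ge0$ that satisfies both conditions [10,11]

$$\zeta=\Big\langle\frac1{D-\zeta}\Big\rangle,\qquad \Big\langle\frac1{|D-\zeta|^{2}}\Big\rangle\le1. \tag{1}$$

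A non-real root of the first equation satisfies the second automatically. Integrating the resolvent along the spectral parameter gives

$$L:=\int\log|\lambda|\,\rho_p(\lambda)\,d\lambda=F(\zeta_*),\qquad F(\zeta):=\tfrac12\operatorname{Re}\zeta^2+\langle\log|D-\zeta|\rangle .$$

## III. The supersymmetric solution lies on the wrong branch

For $b>-1$, let $x_b(h)$ be $\operatorname{sign}h$ times the largest root of $x^3-bx=|h|$. On $h>0$, the ratio $x_b(h)/h$ decreases from above $1$ to $0$. Hence there is a unique $q=q(b)>0$ with $q=\mathbb E\,x_b(\sqrt qZ)^2$. Let $p_b$ be the law of $x_b(\sqrt qZ)$, and define

$$\chi=\frac1{3x^2-b},\qquad \alpha(b)=\frac{\langle x(x^3-bx)\rangle}{q}.$$

Gaussian integration by parts gives $\alpha=\langle\chi\rangle$ for $b\le0$. For $b>0$, the jump of $x_b$ at the origin makes $\alpha>\langle\chi\rangle$.

The supersymmetric solution of [1] is $p_b$ with $b=a+t<0$, where $t=\alpha(b)$ is taken to be the resolvent. It ends at $b=0$, which gives

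$$a_t=-\,\mathbb E|Z|^{4/3}\big/\big(\mathbb E|Z|^{2/3}\big)^{1/2}\approx-0.93 .$$

This $t$ solves the first equation in (1). However, $x_b$ is nonlinear, so the Gaussian Poincaré inequality is strict: $q=\operatorname{Var}x_b(\sqrt qZ)<q\langle\chi^2\rangle$. Thus

$$\langle\chi^2\rangle>1\qquad\text{for all }-1<b\le0. \tag{2}$$

The second condition in (1), which is the analogue of Plefka's criterion [12], therefore fails throughout the supposed flat phase. The number $t$ is not the resolvent, and the prediction of zero complexity uses an incorrect Hessian determinant.

## IV. Exponentially many critical points appear as soon as convexity is lost

Write $\tilde O(q^k)$ for $O(q^k\log^C(1/q))$, with constants depending only on $a$.

**Theorem 1.** *Fix $a\in(-2,2)$. For every sufficiently small $q>0$ there is a number*

$$S=\tfrac32(4-a^2)\,q^2+\tilde O(q^3)>0$$

*with the following property. For each $\varepsilon>0$, with probability tending to one as $N\to\infty$, the energy $E$ has at least $e^{N(S-\varepsilon)}$ nondegenerate critical points with $[x^2]=q+o(1)$. Their intensive energy is $-\frac34q^2+\tilde O(q^3)$, and their intensive index is $\frac1{2\pi}\int_{-2}^a\sqrt{4-\lambda^2}\,d\lambda+\tilde O(q)$.*

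In particular, if $\mathcal N$ is the total number of critical points, the quenched complexity satisfies

$$\liminf_{N\to\infty} N^{-1}\,\mathbb E\log\mathcal N>0$$

on the whole interval $(-2,a_t)$, where [1] predicts zero.

## V. The mean number of local minima is exponential at every gain above threshold

Local minima lie at larger amplitude, where the nonlinearity need not be weak. They can be counted with the laws $p_b$ themselves, once these are paired with the correct root of (1). With averages taken under $p_b$, define

$$\mu(b)=\min_{\lambda\ge0}\Big\{\lambda+\Big\langle\frac1{3x^2-b+\lambda}\Big\rangle\Big\}. \tag{3}$$

**Theorem 2.** *For every $a>-2$ there is $b>-1$ with $a=b-\mu(b)$ such that the number $\mathcal N_{\min}$ of local minima satisfies*

$$\liminf_{N\to\infty}\frac1N\log\mathbb E\,\mathcal N_{\min}\ \ge\ \frac{(\alpha(b)-\mu(b))^2}{4}\ >\ 0 .$$

*For each $\varepsilon>0$, the bound holds up to $\varepsilon$ for minima whose Hessian eigenvalues all exceed some $\eta(a,\varepsilon)>0$.*

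For $b\le0$, the strict inequality $\mu<\alpha$ is exactly (2). The instability that invalidates the supersymmetric solution is thus what produces the minima.

## VI. Discussion

The landscape passes directly from convex to rough at $a=-2$, and $a_t$ marks the onset of neither critical points nor minima. Theorem 1 refutes the flat phase for typical samples. Theorem 2 refutes it for minima at the annealed level, which is the level at which [1] evaluates their complexity.

The numerical evidence in [1] could not have resolved a small positive complexity. At $a=-1.5$ and $a=-1$, its search for critical points used $N=400$ and at most $2000$ starting points per sample. Such a search cannot detect a complexity above $(\log2000)/400\approx0.019$.

Our results have limits. Both theorems are lower bounds. Theorem 1 counts saddles of extensive index, and we do not prove that the mean in Theorem 2 is typical. We do not address the rigidity transition or dispute the observed performance of gain annealing. That performance, however, cannot be attributed to a scarcity of critical points at low gain.

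---

# Supplemental Material

## S-I. The Kac–Rice formula and the planted ensemble

Let $p$ be an even, bounded density supported in $[-R,R]$. Put

$$q=\langle x^2\rangle,\qquad \kappa=\frac{\langle xg\rangle}{q},\qquad s^2=\frac{\langle(g-\kappa x)^2\rangle}{q},$$

$$S[p]=-\langle\log p\rangle-\tfrac12\log(2\pi q)-\frac{\langle g^2\rangle}{2q}+\frac{\kappa^2}4+L. \tag{S1}$$

For vectors $u,G$, define $\mathcal A(u,G)=[G^2]/[u^2]-\frac12([uG]/[u^2])^2$. Expanding the square shows that

$$\mathcal A(u,G)=\frac{[\,|G-\zeta u|^2]}{[u^2]}+\operatorname{Re}\zeta^2\qquad\text{whenever }2\operatorname{Re}\zeta=\frac{[uG]}{[u^2]}. \tag{S2}$$

The vector $Jx$ is Gaussian with covariance $[x^2]I+xx^T/N$. Its density at $-g(x)$ is therefore

$$\varphi(x)=2^{-1/2}(2\pi[x^2])^{-N/2}e^{-N\mathcal A(x,g(x))/2}.$$

Define the planted law $\mathbb Q$ by drawing $x\sim p^{\otimes N}$ and then conditioning $J$ on $Jx=-g(x)$. The Kac–Rice formula [13] states that, for $f\ge0$ supported where $p^{\otimes N}>0$,

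$$\mathbb E\sum_{x\text{ critical, nondegenerate}}f(x,J)=\mathbb E_{\mathbb Q}[f\,W],\qquad W:=\frac{\varphi(x)\,|\det H|}{p^{\otimes N}(x)}. \tag{S3}$$

It holds for all Borel $f$, by the coarea formula on $\{(x,J):x\ne0,\ Jx+g(x)=0\}$.

Let $\mathcal G$ be the set of $x\in[-R,R]^N$ whose empirical law is within $N^{-1/4}$ of $p$ in Wasserstein-1 distance. Given $\varepsilon>0$, call $(x,J)$ *good* if

$$x\in\mathcal G,\qquad \|H^{-1}\|\le N^6,\qquad W\ge e^{N(S[p]-\varepsilon)}.$$

**Lemma 1.** $\mathbb Q(\text{good})\to1$.

*Proof.* The event $x\in\mathcal G$ has probability tending to one. In an orthonormal basis starting with $x/|x|$,

$$H=\begin{pmatrix}h_0&h^T\\ h&M\end{pmatrix}.$$

Here $h_0=2[x^4]/[x^2]$ is bounded below, and $h$ is bounded and determined by $x$. Given $x$, the block $M$ is a deterministic matrix plus a GOE matrix.

For any such matrix, the mean number of eigenvalues in an interval $I$ is at most $CN|I|$ [14, Theorem 1]. Hence $\|M^{-1}\|\le N^2$ with probability tending to one. The same estimate controls the logarithmic singularity, so Pastur's theorem gives $N^{-1}\log|\det M|\to L$ in probability.

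The Schur complement of $M$ is $\Sigma=h_0-|h|^2/X$. The variable $X$ is the diagonal entry of $M$ along $h$ plus a function of the other entries, so its conditional density is $O(\sqrt N)$. Therefore $|\Sigma|\ge1/N$ with probability $1-O(N^{-1/2})$.

Block inversion now gives $\|H^{-1}\|=O(N^5)$. The bound on $W$ follows from $\det H=\Sigma\det M$ and the law of large numbers. ∎

## S-II. Local minima: proof of Theorem 2

### A. Evaluating the complexity

Take $p=p_b$ and $t'=b-a$. Then $g(x)-t'x=x^3-bx$ has law $N(0,q)$ and derivative $D-t'$. Changing variables in the entropy in (S1) gives

$$S[p_b]=\tfrac14(\alpha-t')^2+L-F(t').$$

Let $\lambda_*$ attain the minimum in (3). Suppose first that $a=b-\mu(b)$, so that $t'=\mu$.

The point $t'-\lambda_*$ solves the equation in (1). It also satisfies the inequality there, by the optimality of $\lambda_*$. Thus $L=F(t'-\lambda_*)$. For every $\lambda>0$, definition (3) gives

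$$F'(t'-\lambda)=\mu-\lambda-\langle(3x^2-b+\lambda)^{-1}\rangle\le0 .$$

Hence $L\ge F(t')$, and

$$S[p_b]\ge\tfrac14(\alpha-\mu)^2. \tag{S4}$$

The right side is positive. For $b>0$ we have $\mu\le\langle\chi\rangle<\alpha$. For $b\le0$, inequality (2) forces $\lambda_*>0$, so $\mu<\langle\chi\rangle=\alpha$.

The function $b-\mu(b)$ is continuous. At $b=0$ this holds because $\lambda_*$ stays bounded away from zero nearby. The function tends to $-2$ as $b\downarrow-1$, since then $q\to0$, and it is at least $b-2$.

Given $a>-2$, set $b_a=\inf\{b:b-\mu(b)>a\}$. Then $a=b_a-\mu(b_a)$, and there are values $b\downarrow b_a$ with

$$\eta_0:=b-\mu(b)-a>0 .$$

Because $\rho_p\le1/\pi$, the quantity $S[p_b]$ is continuous in $b$. It is also the limit of its values under truncation of $p_b$ to $[-R,R]$. By (S3), Lemma 1 and (S4), it remains to show that $H$ is gapped under $\mathbb Q$ when $\eta_0>0$ and $R$ is large.

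### B. Positivity of the Hessian

Put $u=t'-\lambda_*$, $k(x)=g(x)-ux$ and $\chi_u=1/(D-u)$. Then $\chi_u$ is positive and bounded, and $u-\langle\chi_u\rangle=\eta_0$.

Write a unit vector as $y=c\,x/|x|+v$ with $v\perp x$. Since $Jx=-g(x)$,

$$y^THy=\sum_i\frac{y_i^2}{\chi_u(x_i)}+u(1-c^2)+v^TJv-2c\,\frac{y\cdot k(x)}{|x|}+c^2\frac{[xk]}{[x^2]} .$$

On $x^\perp$, the matrix $J$ is an unconditioned GOE block. Let $\gamma$ be a standard Gaussian vector. At fixed $c$, the increments of $v^TJv$ have no larger variance than those of $2\sqrt{(1-c^2)/N}\,\gamma\cdot v$. By the Sudakov–Fernique inequality [13], this replacement can only lower the expected minimum.

Now replace $\gamma\cdot v$ by $\gamma\cdot y$, at cost $o(1)$, and minimize over all $y\in\mathbb R^N$. The result tends to

$$(1-c^2)\eta_0+\frac{c^2}{q}\langle xk-\chi_uk^2\rangle=(1-c^2)\eta_0+\frac{2c^2}{q}\big\langle\chi_u\,x^4(x^2-b+\lambda_*)\big\rangle .$$

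Both coefficients are positive, since $x^2\ge b$ on the support of $p_b$. They remain positive under truncation at large $R$. Gaussian concentration and a finite net in $c$ then give $H\succeq\eta I$ with $\mathbb Q$-probability tending to one, for some $\eta>0$. ∎

## S-III. Typical samples: proof of Theorem 1

Rescale $x=\sqrt q\,y$. From now on $g(y)=qy^3-ay$ and $D=3qy^2-a$, and $p$ is a density for $y$ with unit variance. This leaves $H$, $W$ and $S[p]$ unchanged. Set $R=\log(1/q)$. The parameter $q$ is small but fixed as $N\to\infty$.

### A. A spin distribution built from a plane curve

For $\operatorname{Im}\zeta>0$, consider the curve $\Gamma_\zeta(y)=g(y)-\zeta y$ in $\mathbb C$. Its Gaussian length at center $c$ and scale $\sigma$ is

$$\ell_\zeta(c,\sigma)=\int_{-R}^R|\Gamma_\zeta'(y)|\,e^{-|\Gamma_\zeta(y)-c|^2/2\sigma^2}\frac{dy}{\sqrt{2\pi}\,\sigma}.$$

To expand it, take a real cubic $P$ and a non-real $\omega$, and consider

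$$\ell^\infty(\omega,P)=\int_{\mathbb R}|\omega+P'(\xi)|\,e^{-|\omega\xi+P(\xi)|^2/2}\frac{d\xi}{\sqrt{2\pi}} .$$

This is smooth in $\omega$ and in the coefficients of $P$, because $|\operatorname{Im}(\omega\xi+P)|=|\operatorname{Im}\omega||\xi|$. For small $P$, rotate by $\arg\omega$. Outside negligible tails the curve is then a graph $Y(X)$, and

$$\ell^\infty=\int\sqrt{1+Y'^2}\,e^{-(X^2+Y^2)/2}\frac{dX}{\sqrt{2\pi}}.$$

Thus there is no term linear in $P$. For $|\omega|=1$ and $P=\sum_kP_k\mathrm{He}_k$ in Hermite polynomials,

$$\begin{aligned}\ell^\infty&=1+\tfrac12(\operatorname{Im}\omega)^2\,\mathbb E\{P'(Z)^2-P(Z)^2\}+O(\|P\|^3)\\&=1+\tfrac12(\operatorname{Im}\omega)^2\,(12P_3^2+2P_2^2-P_0^2)+O(\|P\|^3).\end{aligned} \tag{S5}$$

We choose, on $[-R,R]$,

$$p(y)=\frac{|\Gamma'_{\zeta_0}(y)|\,e^{-|\Gamma_{\zeta_0}(y)|^2/2}}{\sqrt{2\pi}\,\ell_0},\qquad \ell_0=\ell_{\zeta_0}(0,1),$$

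where $\zeta_0=t_0+iv_0$ is fixed by $\langle y^2\rangle=1$ and $\kappa=2t_0$.

At $q=0$ and $R=\infty$, these two equations read $|a+\zeta_0|=1$ and $t_0=-a/2$. They are nondegenerate because $|a|<2$. The implicit function theorem gives a solution with $v_0^2=1-a^2/4+\tilde O(q)$. The moments of $p$ are Gaussian up to $\tilde O(q)$. In particular $\kappa=-a+\tilde O(q)$ and $0<s^2=\tilde O(q^2)$.

To the next order, with $\omega=-a-\zeta_0$,

$$1=\langle y^2\rangle=|\omega|^{-2}-6q\operatorname{Re}\omega+\tilde O(q^2),\qquad \kappa=\langle D\rangle+\tilde O(q^2).$$

The first relation says $|\langle D\rangle-\zeta_0|=1+\tilde O(q^2)$. The second says $\langle D\rangle-\zeta_0=\bar\zeta_0+\tilde O(q^2)$. Together they give

$$\langle(D-\zeta_0)^{-1}\rangle=\zeta_0+\tilde O(q^2).$$

Since $1-\zeta_0^2$ is bounded away from zero, (1) has a non-real root $\zeta_*=\zeta_0+\tilde O(q^2)$. This root is a stationary point of $F$, so $L=F(\zeta_0)+\tilde O(q^4)$. Equations (S1), (S2) and (S5) now give

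$$S:=S[p]=\log\ell_0+L-F(\zeta_0)=6v_0^2q^2+\tilde O(q^3). \tag{S6}$$

We will also use the expansion, for real $\tau=\tilde O(q)$,

$$F(\zeta_0)-F(\zeta_0-\tau)=\tilde O(q^2)\,\tau-\big(v_0^2+\tilde O(q)\big)\tau^2. \tag{S7}$$

### B. The weighted count and its second moment

Fix $0<\varepsilon<S$, and define

$$\Lambda(J)=\sum_{y\text{ critical, good}}W^{-1}.$$

There are at least $e^{N(S-\varepsilon)}\Lambda$ good critical points. They have the stated energy, because $E=-\frac14\sum_ix_i^4$ at any critical point. They have the stated index, because $\|H-(J-aI)\|\le3qR^2$. It therefore suffices to show that $\Lambda\ge e^{-\varepsilon N}$ with probability tending to one.

By (S3), for bounded $T$,

$$\mathbb E[\Lambda\,T(J)]=\mathbb E_{\mathbb Q}[T(J);\text{good}]. \tag{S8}$$

In the same way, $\mathbb E\Lambda^2=\mathbb E_{\mathbb Q}[\Lambda;\text{good}]$ is a sum over a second critical point $y'$. The terms $y'=\pm y$ contribute $o(1)$.

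For the other terms, write $y'=\rho y+y_\perp$ with $y_\perp\perp y$, and put $\sigma^2=[y_\perp^2]$. Let

$$g_\perp=g(y')-\rho g(y)-\beta y$$

be the part of $g(y')-\rho g(y)$ orthogonal to $y$, and set $\kappa_\perp=[y_\perp g_\perp]/\sigma^2$.

Given $Jy=-g(y)$, the equation $Jy'+g(y')=0$ splits into two parts. Its component along $y$ is the deterministic constraint

$$\psi:=y\cdot g(y')-y'\cdot g(y)=0 .$$

The rest requires the projection of $Jy_\perp$ onto $y^\perp$ to equal $-g_\perp$. That projection is Gaussian on $y^\perp$, with covariance $\sigma^2I+y_\perp y_\perp^T/N$. The weights cancel the determinants, and the coarea formula gives

$$\mathbb E\Lambda^2\le o(1)+\sqrt{2\pi}\iint p^{\otimes N}(y)\,p^{\otimes N}(y')\;\sigma|y|\,\delta(\psi)\,e^{N\Delta}\,dy\,dy', \tag{S9}$$

$$\Delta=\tfrac12\log\frac{[y'^2]}{\sigma^2}+\tfrac12\mathcal A(y',g(y'))-\tfrac12\mathcal A(y_\perp,g_\perp).$$

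Here $\delta(\psi)$ is surface measure divided by $|\nabla\psi|$ on the regular part of $\{\psi=0\}$. All nondegenerate $y'$ lie there, since $\nabla\psi=H(y')y$ at a critical point. By Fatou's lemma, integrals against $\delta(\psi)$ are bounded by the corresponding continuous densities.

The domain of (S9) may be restricted to $y,y'\in\mathcal G$ with $\psi=0$. There we have the following estimates.

- The constraint reads $[yy'^3]=[y'y^3]$, which gives $|\rho^3-\rho|=\tilde O(\sigma)$.
- It also gives $\beta=q[y_\perp y^3]/[y^2]=\tilde O(q\sigma)$.
- By the first estimate, $\kappa_\perp=-a+q[y_\perp(y'^3-\rho y^3)]/\sigma^2=-a+\tilde O(q)$.
- Direct expansion gives $\rho^2+\sigma^2=1+o(1)$ and $\sigma^2\kappa_\perp=\sigma^2\kappa-2\rho\beta+o(1)$.

For small $\sigma$, the first estimate places $y'$ within $O(\sqrt N\sigma)$ of $\pm y$. Since $\|H(y)^{-1}\|\le N^6$, Taylor's theorem excludes other critical points within a distance of order $N^{-6}$ of $\pm y$. We may therefore also impose $\sigma\ge N^{-7}$.

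### C. Correlated pairs are exponentially rare

**Lemma 2.** *For small $q$ and any $\eta'>0$, the region $\max(|\rho|,|\beta|)\ge\eta'$ contributes an exponentially small amount to* (S9).

*Proof.* Put $\zeta=\kappa_\perp/2+iv_0$ and $c(y)=\rho\Gamma_\zeta(y)+\beta y$. Then

$$g_\perp-\zeta y_\perp=\Gamma_\zeta(y')-c(y).$$

Apply (S2) to both terms $\mathcal A$ in $\Delta$. Using $y'\in\mathcal G$, we obtain

$$p^{\otimes N}(y')\,e^{N\Delta}=e^{N\{F(\zeta_0)-F(\zeta)-\log\ell_0+o(1)\}}\prod_i\frac{|\Gamma'_\zeta(y_i')|}{\sqrt{2\pi}\,\sigma}\,e^{-|\Gamma_\zeta(y_i')-c(y_i)|^2/2\sigma^2}.$$

Divide the range of $(\rho,\sigma,\beta,\kappa_\perp)$ into polynomially many cells of side $N^{-30}$. Freezing these parameters in each cell changes the product by a factor $1+o(1)$.

To remove $\delta(\psi)$, choose four sites with $|y_i|\ge\frac12$ and bound their factors by $C/\sigma$. Each contributes a cubic $qy_iy_i'(y_i'^2-y_i^2)$ to $\psi$. By van der Corput's lemma, the image of Lebesgue measure on $[-R,R]$ under such a cubic has Fourier transform $O(|\xi|^{-1/3})$. The integral of $\delta(\psi)$ over these four coordinates is therefore bounded.

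The remaining integrals factorize into Gaussian lengths. We bound their product in two regimes.

*Case $\sigma\le q^2$.* After rotation, the curve $\Gamma_\zeta([-R,R])$ is a graph whose first and second derivatives are $\tilde O(q)$. Extend it affinely, and replace it by its tangent line at the abscissa of $c$. This changes the Gaussian length by $\tilde O(q\sigma)$, and a line has Gaussian length at most one. Thus $\ell_\zeta(c,\sigma)\le1+\tilde O(q^3)$ for every $c$. By (S6) and (S7), the total exponential rate is at most $-6v_0^2q^2+\tilde O(q^3)<0$.

*Case $\sigma\ge q^2$.* Since $y\in\mathcal G$, the rate is at most $\Phi+o(1)$, where

$$\Phi=F(\zeta_0)-F(\zeta)-\log\ell_0+\langle\log\ell_\zeta(c(y),\sigma)\rangle .$$

By continuity on this compact parameter range, we may take

$$\sigma^2=1-\rho^2,\qquad \zeta=\zeta_0-\tau,\qquad \tau=\rho\beta/\sigma^2=\tilde O(q).$$

Put $B=\beta/q$ and substitute $y'=\rho y+\sigma\xi$. Then $(\Gamma_\zeta(y')-c(y))/\sigma=\omega\xi+P(\xi)$, where $\omega=-a-\zeta$ has modulus $1+\tilde O(q)$. All coefficients of $P$ are $\tilde O(q)$, and

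$$P_3=q\sigma^2,\qquad P_2=3q\rho\sigma y,\qquad P_0=-q\{\rho\sigma(y^3-3y)+By/\sigma\}.$$

We have $\ell_\zeta\le\ell^\infty$. Averaging (S5) over $y$ gives

$$\langle\log\ell_\zeta\rangle\le\tfrac12v_0^2q^2\,(12\sigma^2-B^2/\sigma^2)+\tilde O(q^3).$$

Combining this with (S6) and (S7),

$$\Phi\le-v_0^2q^2\Big(6\rho^2+\frac{B^2}{2\sigma^2}+\frac{\rho^2B^2}{\sigma^4}\Big)+\tilde O(q^3). \tag{S10}$$

This is negative when $\rho^2+B^2\ge q^{1/2}$.

Now suppose $\rho^2+B^2\le q^{1/2}$. The cutoff $|y'|=R$ then lies at $|\xi|\ge R/2$, so $\ell_\zeta$ and $\ell^\infty$ differ by $O(q^{10})$, together with two derivatives in $(\rho,B)$. Hence (S10) is an equality whose remainder is $\tilde O(q^3)$ in $C^2$. The remainder is even in $(\rho,B)$, by the symmetry $y\to-y$. It vanishes at the origin, where $\Phi=0$ exactly. It is therefore $\tilde O(q^3)(\rho^2+B^2)$.

In all cases $\Phi<0$ unless $\rho=\beta=0$, and compactness finishes the proof. ∎

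### D. Nearly orthogonal pairs give a finite constant

**Lemma 3.** $\displaystyle\limsup_{N\to\infty}\mathbb E\Lambda^2\le C_*:=\frac1{s^2\sqrt{(2-s^2)^2-\kappa^2}}$.

*Proof.* For small $q$ we have $0<s^2<1$ and $|\kappa|<2-s^2$. Put $w=g(y)-\kappa y$, define $w'$ likewise, and let

$$V=([yy'],[yw'],[wy'],[ww']).$$

Then $\psi=N(V_2-V_3)$. Under $p^{\otimes N}\otimes p^{\otimes N}$, the vector $V$ is an average of bounded, centered, independent vectors with covariance $K=\operatorname{diag}(1,s^2,s^2,s^4)$.

The four components are linearly independent polynomials in $(y,y')$. By van der Corput's lemma, their characteristic function decays like a power, uniformly under small exponential tilts. The local limit theorem [15] therefore applies uniformly to these tilts. It shows that the density $f_N$ of $\sqrt NV$ is continuous for large $N$ and converges uniformly to the Gaussian density. Tilting in the direction $K^{-1}v$ also gives, for small $\eta$,

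$$f_N(v)\le\begin{cases}C\,e^{-(1/2-C\eta)\,v^TK^{-1}v},&|v|\le\eta\sqrt N,\\ C\,e^{-c_\eta N},&|v|>\eta\sqrt N.\end{cases}$$

By Lemma 2, we may assume $|\rho|,|\beta|\le\eta'$. There $|\Delta|\le C\eta'$, since $\Delta=0$ when $\rho=\beta=0$. Choosing $\eta'$ small compared with $c_\eta$ makes the region $|V|>\eta$ negligible.

On $|V|\le\eta$, the function $\Delta$ is smooth in $V$ and in the separate second moments of $(y,w)$ and $(y',w')$. It is even in $V$ and vanishes at $V=0$. Expanding it on $V_2=V_3$ gives

$$\Delta=\big(\tfrac12-s^2\big)V_1^2+\kappa V_1V_2+\tfrac12V_2^2+V_1V_4+\big(O(\eta)+o(1)\big)|V|^2 .$$

Add $-\frac12V^TK^{-1}V$ and complete the square in $V_4$. What remains is

$$-\tfrac12\Big\{s^2(2-s^2)V_1^2-2\kappa V_1V_2+\frac{2-s^2}{s^2}V_2^2\Big\}.$$

The form in braces is positive definite, with determinant $(2-s^2)^2-\kappa^2$. Dominated convergence therefore applies to (S9). The Gaussian integral, including the prefactor $\sqrt{2\pi}$, equals $C_*$. Letting $\eta\to0$ proves the lemma. ∎

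### E. From a bounded second moment to high probability

We now show that the variance of $\Lambda$ is explained entirely by the spectrum of $J$. Let $T_k$ be the Chebyshev polynomials, and let $X_k$ be $2\operatorname{tr}T_k(J/2)$ minus its GOE mean. Under the GOE, any finite collection of the $X_k$ converges to independent $N(0,2k)$ variables [16].

Under $\mathbb Q$, the matrix $J$ is orthogonally equivalent to one with first row $(-\kappa,s,0,\dots,0)+o(1)$ and an independent GOE block below it. An unconditioned matrix $J_0$ has the same form with first row $(0,1,0,\dots,0)+o(1)$. Couple the two so that their lower blocks agree.

For $z=\theta+1/\theta$ with $\theta$ small, the corner entry of the resolvent of that block tends to $\theta$. Hence, uniformly on a small circle in $\theta$,

$$\frac{\det(z-J)}{\det(z-J_0)}\to\frac{z+\kappa-s^2\theta}{z-\theta}=1+\kappa\theta+(1-s^2)\theta^2=:(1-\theta_1\theta)(1-\theta_2\theta).$$

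Both $|\theta_j|<1$, because $s^2<1$ and $|\kappa|<2-s^2$. We also have the expansion

$$\log\det(z-J)=-N\log\theta-\sum_{k\ge1}\frac{2\theta^k}{k}\operatorname{tr}T_k(J/2).$$

Comparing coefficients shows that planting shifts $X_k$ by $m_k+o(1)$, where $m_k=\theta_1^k+\theta_2^k$. These shifts satisfy

$$\sum_{k\ge1}\frac{m_k^2}{2k}=-\tfrac12\log\big\{(1-\theta_1^2)(1-\theta_2^2)(1-\theta_1\theta_2)^2\big\}=\log C_* .$$

Define

$$U=\min\Big\{M,\ \exp\sum_{k\le n}\Big(\frac{m_kX_k}{2k}-\frac{m_k^2}{4k}\Big)\Big\}.$$

By (S8), Lemma 1 and the two Gaussian limits, both $\mathbb E[\Lambda U]$ and $\mathbb E U^2$ tend to $\exp\sum_{k\le n}m_k^2/2k$ as $N\to\infty$ and then $M\to\infty$. Lemma 3 therefore gives

$$\lim_{n\to\infty}\ \limsup_{M\to\infty}\ \limsup_{N\to\infty}\ \mathbb E(\Lambda-U)^2=0 .$$

The exponent in $U$ is asymptotically Gaussian, with mean and variance bounded uniformly in $n$. For $\delta>0$,

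$$\mathbb P(\Lambda<\delta)\le\mathbb P(U<2\delta)+\delta^{-2}\,\mathbb E(\Lambda-U)^2 .$$

Choosing first $\delta$ small, and then $n$ and $M$ large, makes the limit superior of the right side as small as we wish. Thus $\Lambda\ge e^{-\varepsilon N}$ with probability tending to one, which proves Theorem 1. ∎
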